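\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pda}{\textsc{pda}}
\newcommand{\pdas}{\textsc{pda}s}
\newcommand{\oca}{\textsc{oca}}
\newcommand{\ocas}{\textsc{oca}s}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lgk}[1]{\lg^{(#1)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the Turn Hierarchy for\\ Pushdown and One-Counter Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A pushdown automaton makes a turn when its store stops growing and starts shrinking.
Charging each string only for its cheapest accepting computation, Pighizzini showed that for every~$k\geq0$ some language is accepted by a one-counter automaton in~$\max(1,\lgk{k}n)$ turns, but by no pushdown automaton in~$o(\lgk{k}n)$ turns.
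We give a short, self-contained proof of this theorem.
The lower bound comes from replacing one piece of a computation by another, and needs neither a normal form nor a product construction.
For~$k\geq2$, the upper and lower bounds coincide at infinitely many lengths.
The same argument gives the tight bound~$\lg^*n$ below the hierarchy, the undecidability of acceptance in a finite number of turns, and a non-recursive trade-off.
\end{abstract}

\section{Introduction}

The number of turns of a pushdown automaton has been studied since the work of Ginsburg and Spanier~\cite{GS66} and of Greibach~\cite{Gre69}, who considered constant bounds.
Recently, Pighizzini~\cite{Pig26a} investigated bounds that grow with the input length~$n$.
He used the \emph{weak measure}, in which the cost of a string is the least number of turns in a computation accepting it.

His central result is an infinite hierarchy.
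For each~$k\geq0$, there is a language for which~$\max(1,\lgk{k}n)$ turns suffice on a one-counter automaton, while~$o(\lgk{k}n)$ turns do not suffice on any pushdown automaton.
Here~$\lgk{k}$ is the $k$-fold binary logarithm.
He also found a language for which~$\lg^*n$ turns are necessary and sufficient, and obtained undecidability results and non-recursive trade-offs.
In a later paper he showed that the hierarchy has no counterpart for bounded languages, where a non-constant number of turns is linear~\cite{Pig26b}.

In this paper we give a simpler proof of the hierarchy theorem.
We keep the plan of~\cite{Pig26a}.
An input consists of a control string together with some factors~$a^ib^j$, and it is accepted if the control string is faulty or if~$i=j$ in all these factors.
A fault can be exposed in one turn.
A correct control string is very long compared with the number of factors, and each sufficiently large factor costs a turn.
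We change the two technical parts of this plan.

The first is the proof that each factor costs a turn.
In~\cite{Pig26a}, the machine is put in a turn-preserving normal form and multiplied with a finite automaton, and then two kinds of loops are pumped.
We work on the given machine and make a single substitution.
It rests on a simple observation: a piece of computation that ends with a pop cannot end inside a phase without pops.
The argument also gives the linear lower bound for~$k=0$, which is stated without proof in~\cite{Pig26a}.

The second is the choice of control strings.
We replace lists of binary numerals by strings of length exactly~$2^m$ with exactly~$m$ ones.
The length estimates then reduce to a geometric sum, and one family of strings serves for both~$\lgk{k}n$ and~$\lg^*n$.
For~$k\geq2$, the lower bound~$\lgk{k}n-2$ of~\cite{Pig26a} becomes, for our languages, the optimal~$\lfloor\lgk{k}n\rfloor$.\footnote{%
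The bound~$\lgk{k}n-2$ is asserted in~\cite{Pig26a} for~$k=1$ too, but it fails for the language used there.
A string on which the one-counter automaton of that paper needs~$t>1$ turns lists all the $t$-bit integers.
So~$n\geq t2^{t-1}$, that is, $t\leq\lg n-\lg t+1$.
The hierarchy theorem is not affected.}

The underlying tools are classical.
Interchangeable pieces of computation are the basis of the conversion of pushdown automata into grammars~\cite{HU79}.
Protecting some input symbols from pumping is the idea of the excluded positions of Bader and Moura~\cite{BM82}.
Recognizing a rigid pattern through its faults goes back to Hartmanis~\cite{Har67}, and doubling patterns were treated in this way in the study of prefixes of infinite words~\cite{Ber86,AG89}.

Section~\ref{sec:prel} contains the definitions and the substitution lemma.
Section~\ref{sec:skel} turns any set of control strings into a language, and Section~\ref{sec:hie} proves the hierarchy theorem.
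These three sections use no outside results.
Sections~\ref{sec:star} and~\ref{sec:undec} apply the same construction to~$\lg^*n$ and to undecidability, and Section~\ref{sec:concl} contains final remarks.

\section{Preliminaries}
\label{sec:prel}

We write~$|w|$ for the length of a string~$w$, and~$|w|_\sigma$ for the number of occurrences of the symbol~$\sigma$ in it.
A \emph{projection} is a morphism that erases some symbols and leaves the others unchanged.

Let~$\lg x=\log_2x$ for~$x\geq1$, and~$\lg x=0$ for~$0\leq x<1$.
Let~$\lgk{k}$ be the $k$-fold composition of~$\lg$, and let~$\lg^*n=\min\{k\mid\lgk{k}n\leq1\}$.
For integers~$k,t\geq0$, put
\[
e_0(t)=t,\qquad e_{k+1}(t)=2^{e_k(t)}.
\]
Undoing the logarithms one at a time gives
\begin{align}
\lgk{k}n\geq t &\iff n\geq e_k(t) &&(t\geq1),\label{eq:log}\\
\lg^*n\geq k &\iff n>e_k(0) &&(k\geq1).\label{eq:star}
\end{align}
For~\eqref{eq:star}, note that~$\lg^*n\geq k$ means~$\lgk{k-1}n>1$, and that~$e_{k-1}(1)=e_k(0)$.

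A \emph{pushdown automaton} (\pda) is nondeterministic, starts with one symbol~$Z_0$ in its store, and accepts by empty store~\cite{HU79}.
In a move it reads at most one input symbol, changes state, and replaces the top symbol of the store by a string.
Store contents are written top first.
A \emph{one-counter automaton} (\oca) is a \pda\ whose store, when nonempty, belongs to~$A^*Z_0$ for a fixed symbol~$A$.

A move is a \emph{push} if it increases the height of the store.
It is a \emph{pop} if it decreases the height, necessarily by one.
A \emph{turn} is a push followed by a pop, with only height-preserving moves in between.
Thus any sequence of consecutive moves in which a push precedes a pop contains a turn.

\begin{definition}
A \pda\ accepts a string \emph{in~$t$ turns} if some accepting computation on it has at most~$t$ turns.
An accepted string \emph{requires~$t$ turns} if every accepting computation on it has at least~$t$ turns.
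A \pda\ accepts its language \emph{in~$t(n)$ turns} if it accepts each string of length~$n$ of the language in~$t(n)$ turns.
If~$t(n)$ can be taken constant, it accepts \emph{in a finite number of turns}.
\end{definition}

A \emph{block} is a string~$\$a^ib^jc$ with~$i,j\geq1$.
It is \emph{balanced} if~$i=j$.
The moves \emph{on} a block of the input are those from the one reading its~$\$$ to the one reading its~$c$, both included.
All our lower bounds come from the next lemma.

\begin{lemma}
\label{lem:swap}
For each \pda~$\M$ there is an integer~$C$ with the following property.
Let~$\pi$ be a projection that erases at least~$a$ and~$b$, and let
\[
w=x\,\$a^Nb^Nc\,z,\qquad N>C(|\pi(w)|+1).
\]
If some accepting computation on~$w$ has no turn on the displayed block, then~$\M$ accepts a string~$w'$ that contains an unbalanced block and satisfies~$\pi(w')=\pi(w)$.
\end{lemma}

\begin{proof}
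Let~$h\geq1$ bound the length of the string that one move writes on the store.
A \emph{segment of type}~$(p,\alpha,q,\beta)$, where~$|\alpha|,|\beta|\leq h$, is a sequence of consecutive moves that, for some~$\gamma$, leads from state~$p$ and store~$\alpha\gamma$ to state~$q$ and store~$\beta\gamma$, with every move starting at a height above~$|\gamma|$.
Such moves never inspect~$\gamma$.
Hence, replacing a segment of an accepting computation by any segment of the same type gives an accepting computation on the correspondingly modified input.
Let~$C$ be the number of types.

In an accepting computation, a configuration with store~$A\gamma$, where~$A$ is one symbol, determines two segments.
\begin{itemize}
\item Its \emph{forward segment} runs from it until the height first drops to~$|\gamma|$.
Here~$\alpha=A$ and~$\beta=\varepsilon$.
This segment \emph{ends with a pop}.
\item Its \emph{backward segment} ends at it and extends into the past as long as the height stays above~$|\gamma|$.
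This segment \emph{begins at the initial configuration or just after a push} made from height at most~$|\gamma|$.
So it begins with a store~$\alpha\gamma$ where~$|\alpha|\leq h$, and~$\beta=A$.
\end{itemize}

Now take the given computation, and cut the moves on the block into two halves just after the last~$a$ is read.
As there is no turn, the second half has no pop or the first half has no push.

\smallskip
\emph{Suppose the second half has no pop.}
For~$j=1,\ldots,N$, take the forward segment of the configuration just before the suffix~$b^jc$ of the block is read.
It ends with a pop, hence beyond the block.
So it reads~$b^jc\,v_j$ for some prefix~$v_j$ of~$z$.
Since~$N>C(|\pi(w)|+1)$, there are~$i\neq j$ whose segments have the same type and satisfy~$|\pi(v_i)|=|\pi(v_j)|$.
Then~$\pi(v_i)=\pi(v_j)$, because both are prefixes of~$\pi(z)$.
Replace segment~$j$ by a copy of segment~$i$.
The projection of the input is unchanged, and the block becomes~$\$a^Nb^{N-j+i}c$.

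\smallskip
\emph{Suppose the first half has no push.}
For~$j=1,\ldots,N$, take the backward segment of the configuration just after the prefix~$\$a^j$ of the block is read.
It begins at the initial configuration or just after a push, hence before the block.
So it reads~$u_j\,\$a^j$ for some suffix~$u_j$ of~$x$.
The same count gives~$i\neq j$ with the same type and~$\pi(u_i)=\pi(u_j)$.
The same replacement preserves the projection and changes the block into~$\$a^{N-j+i}b^Nc$.
\end{proof}

\section{From Skeletons to Languages}
\label{sec:skel}

Let~$\Delta$ be an alphabet containing~$\$$ and none of~$a,b,c$.
From now on, unless stated otherwise, $\pi$ is the projection that erases~$a,b,c$.
We call~$\pi(w)$ the \emph{skeleton} of~$w$.
Let~$B$ be the set of all concatenations of balanced blocks and symbols of~$\Delta\setminus\{\$\}$.
No string of~$B$ contains an unbalanced block.
For a set~$K\subseteq\Delta^*$ of control strings, define
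\[
L(K)=B\;\cup\;\{w\in(\Delta\cup\{a,b,c\})^*\mid\pi(w)\notin K\}.
\]
We say that~$K$ is \emph{refutable} if an \oca\ accepts~$\Delta^*\setminus K$ in one turn.
The intersection of a refutable set with a regular language is refutable, since the finite control can test the regular condition.

\begin{lemma}
\label{lem:transfer}
Let~$K\subseteq\Delta^*$ be refutable.
\begin{enumerate}
\item[\rm(i)] There is an \oca\ for~$L(K)$ that accepts each~$w\in L(K)$ in one turn if~$\pi(w)\notin K$, and in~$|w|_\$$ turns otherwise.
\item[\rm(ii)] Fix any \pda\ for~$L(K)$.
For each~$y\in K$ with~$t=|y|_\$\geq1$, infinitely many strings with skeleton~$y$ require~$t$ turns.
One of them has length~$O(t|y|)$, where the constant depends only on the \pda.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The \oca\ guesses which of two tests to perform.
In the first, it runs the machine for~$\Delta^*\setminus K$, skipping~$a,b,c$ and postponing the removal of~$Z_0$ to the end of the input.
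In the second, it checks that~$w\in B$, with one turn on each block.

(ii) Take~$C$ from Lemma~\ref{lem:swap} and any~$N>C(|y|+1)$.
Replace every~$\$$ in~$y$ by~$\$a^Nb^Nc$.
The resulting string belongs to~$B$, so it is accepted.
If an accepting computation had no turn on one of the~$t$ blocks, Lemma~\ref{lem:swap} would give an accepted string~$w'\notin B$ with~$\pi(w')=y\in K$.
Such a string is not in~$L(K)$.
So there is a turn on every block.
The length of the string is~$|y|+t(2N+1)$, which is~$O(t|y|)$ for the least admissible~$N$.
\end{proof}

To prove that a set is refutable, we use one routine.
An \oca\ can guess two disjoint factors of its input, increment on designated symbols of the first, and decrement on designated symbols of the second.
It accepts, after emptying the store, if the two counts differ.
All pushes precede all pops, so this \emph{comparison} takes at most one turn.
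A fixed offset between the counts can be handled by the finite control.

\begin{example}
The set~$K=\{0\$00\$\cdots0^m\$\mid m\geq1\}$ is refutable, by comparing neighbouring runs of zeros.
Its string with~$m$ symbols~$\$$ has length~$\Theta(m^2)$.
By Lemma~\ref{lem:transfer}, $L(K)$ is accepted by an \oca\ in~$O(\sqrt n)$ turns, and by no \pda\ in~$o(\sqrt[3]{n})$ turns.
These are the sublinear bounds obtained in~\cite{Pig26a} for a similar language.
\end{example}

\section{The Infinite Hierarchy}
\label{sec:hie}

We now need a refutable set whose strings are very long compared with their number of symbols~$\$$.
Define
\[
D_0=0,\qquad D_{m+1}=D_m\,1\,0^{2^m-1}.
\]
Then~$|D_m|=2^m$ and~$|D_m|_1=m$.
Over~$\Delta=\{0,1,\#,\$\}$, for~$k,t\geq0$, put
\[
s_{k,t}=\$^t\,\#\,D_{e_0(t)}\,\#\,D_{e_1(t)}\,\#\cdots\#\,D_{e_{k-1}(t)}.
\]
The~$k$ symbols~$\#$ divide this string into fields of lengths~$e_0(t),e_1(t),\ldots,e_k(t)$.

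\begin{example}
We have~$s_{2,2}=\$\$\,\#\,0110\,\#\,0110100010000000$.
The fields have lengths~$2$, $4$ and~$16$.
Each binary field has as many ones as the previous field has symbols.
\end{example}

\begin{lemma}
\label{lem:strings}
The set~$S=\{s_{k,t}\mid k,t\geq0\}$ is refutable, and
\[
e_k(t)+k\leq|s_{k,t}|\leq3e_k(t).
\]
\end{lemma}

\begin{proof}
The finite control can test whether the input has the form~$x_0\#x_1\#\cdots\#x_k$ with~$x_0\in\$^*$ and~$x_1,\ldots,x_k\in0\{0,1\}^*$.
A string of this form is in~$S$ exactly when, for every~$i=1,\ldots,k$:
\begin{enumerate}
\item[(a)] each maximal factor of~$x_i$ of the form~$10^*$ is as long as the part of~$x_i$ before it;
\item[(b)] $|x_i|_1=|x_{i-1}|$.
\end{enumerate}
Indeed, (a) says that~$x_i=D_m$ for some~$m$, and~(b) says that~$m=|x_{i-1}|$.
A violation of either condition is exposed by one comparison.

The length of~$s_{k,t}$ is~$k+e_0(t)+\cdots+e_k(t)$.
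For each integer~$m\geq0$ we have~$2^m\geq2m$ and~$2^m\geq m+1$.
The first inequality gives~$e_0(t)+\cdots+e_k(t)\leq2e_k(t)$, and the second gives~$k\leq e_k(t)$.
\end{proof}

Let~$L_0$ be the set of all concatenations of balanced blocks.
For~$k\geq1$, let
\[
L_k=L(K_k),\qquad\text{where }K_k=\{s_{k,t}\mid t\geq0\}.
\]
The set~$K_k$ is refutable, because it consists of the strings of~$S$ with exactly~$k$ symbols~$\#$.
We begin with the upper bound.

\begin{theorem}
\label{th:upper}
For each~$k\geq0$, an \oca\ accepts~$L_k$ in~$\max(1,\lgk{k}n)$ turns.
\end{theorem}

\begin{proof}
For~$L_0$, one turn per block suffices.
For~$k\geq1$, use the \oca\ of Lemma~\ref{lem:transfer}(i).
It accepts a string of length~$n$ in one turn, unless the skeleton is some~$s_{k,t}$.
In that case~$t$ turns suffice.
Moreover~$n\geq e_k(t)$, so~$t\leq\lgk{k}n$ by~\eqref{eq:log}.
\end{proof}

\begin{theorem}
\label{th:lower}
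Let~$\M$ be a \pda\ accepting~$L_k$.
For infinitely many~$n$, some string of length~$n$ requires
\[
\begin{array}{ll}
\Omega(n)\text{ turns}, & \text{if }k=0,\\[2pt]
\lg n-O(\lg\lg n)\text{ turns}, & \text{if }k=1,\\[2pt]
\lfloor\lgk{k}n\rfloor\text{ turns}, & \text{if }k\geq2.
\end{array}
\]
\end{theorem}

\begin{proof}
For~$k=0$, apply Lemma~\ref{lem:swap} with the projection that erases every symbol, and with~$N=C+1$.
No string of~$L_0$ contains an unbalanced block.
Hence~$(\$a^Nb^Nc)^t$, of length~$(2N+2)t$, requires~$t$ turns for every~$t$.

Let~$k\geq1$.
By Lemmas~\ref{lem:transfer}(ii) and~\ref{lem:strings}, for every~$t\geq1$ there is a string that requires~$t$ turns and whose length~$n$ satisfies
\[
e_k(t)\leq n=O(t\,e_k(t)).
\]
For~$k=1$, this gives~$t\leq\lg n\leq t+\lg t+O(1)$, as required.
For~$k\geq2$ and large~$t$, it gives
\[
n<e_k(t)^2=2^{2^{e_{k-2}(t)+1}}\leq2^{2^{e_{k-2}(t+1)}}=e_k(t+1).
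\]
So~$t=\lfloor\lgk{k}n\rfloor$ by~\eqref{eq:log}.
\end{proof}

Together, Theorems~\ref{th:upper} and~\ref{th:lower} give the hierarchy theorem of~\cite{Pig26a}.

\begin{theorem}
\label{th:main}
For every~$k\geq0$, the language~$L_k$ is accepted by an \oca\ in $\max(1,\lgk{k}n)$ turns, and no \pda\ accepts it in~$o(\lgk{k}n)$ turns.
\end{theorem}

Since~$\lgk{k+1}n=o(\lgk{k}n)$, the classes of languages accepted in~$O(\lgk{k}n)$ turns form a strictly decreasing chain, both for \pdas\ and for \ocas.

\section{Below the Hierarchy}
\label{sec:star}

So far we have fixed~$k$ and let~$t$ grow.
To reach~$\lg^*n$, we fix~$t=0$ and let~$k$ grow.
Let~$y_k$ be the string~$s_{k,0}$ with each~$\#$ renamed~$\$$.
Let~$K_*=\{y_k\mid k\geq0\}$, over~$\Delta=\{0,1,\$\}$.
This set is refutable because, up to renaming, it is~$S\cap\{0,1,\#\}^*$.

\begin{theorem}
\label{th:star}
An \oca\ accepts~$L(K_*)$ in~$\lg^*n$ turns.
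For every \pda\ accepting~$L(K_*)$ and infinitely many~$n$, some string of length~$n$ requires~$\lg^*n$ turns.
\end{theorem}

\begin{proof}
The strings of length at most~$1$ can be handled by the finite control, without turns.
For~$n\geq2$ we have~$\lg^*n\geq1$, and we use Lemma~\ref{lem:transfer}(i).
One turn suffices unless the skeleton is some~$y_k$ with~$k\geq1$.
In that case~$k$ turns suffice.
Moreover~$n>e_k(0)$ by Lemma~\ref{lem:strings}, so~$k\leq\lg^*n$ by~\eqref{eq:star}.

Conversely, by Lemmas~\ref{lem:transfer}(ii) and~\ref{lem:strings}, for each~$k\geq1$ some string of length~$n$, with~$e_k(0)<n=O(k\,e_k(0))$, requires~$k$ turns.
Since~$k\leq e_k(0)$, for large~$k$ we have~$n\leq2^{e_k(0)}=e_{k+1}(0)$.
So~$k=\lg^*n$ by~\eqref{eq:star}.
\end{proof}

\section{Undecidability and a Non-Recursive Trade-Off}
\label{sec:undec}

The undecidability and trade-off results of~\cite{Pig26a} also follow from Lemma~\ref{lem:transfer}.
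As in that paper, we use invalid computations, in the manner of~\cite{Har67,MF71}.
We rely on Minsky's theorem that it is undecidable whether a deterministic two-counter machine halts when started with both counters at zero~\cite{Min67}.

Given such a machine~$T$, write a configuration with state~$q$ and counter values~$i,j$ as~$q0^i1^j\$$.
If~$T$ halts, let~$V_T$ consist of one string, the concatenation of the successive configurations.
Otherwise, let~$V_T=\emptyset$.

The set~$V_T$ is refutable, by an \oca\ that can be constructed from~$T$.
The finite control checks the format, the first and last configurations, and the changes of state.
A wrong counter update is exposed by one comparison, with offset~$-1$, $0$ or~$1$, between consecutive configurations.
The same holds for~$V_T\$^*$, by ignoring the extra final symbols.

\begin{theorem}
It is undecidable whether an \oca\ accepts in a finite number of turns.
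For each fixed~$k\geq1$, it is undecidable whether an \oca\ accepts in~$k$ turns.
\end{theorem}

\begin{proof}
Build the \oca\ of Lemma~\ref{lem:transfer}(i) for~$K=V_T\$^*$.
If~$T$ does not halt, then~$K$ is empty and the \oca\ accepts in one turn.
If~$T$ halts, then~$|y|_\$$ is unbounded on~$K$.
By Lemma~\ref{lem:transfer}(ii), no \pda\ then accepts~$L(K)$ in a finite number of turns.
\end{proof}

\begin{theorem}
\label{th:nonrec}
There is a family of \ocas~$\mathcal A$, each with an integer~$m$, such that~$\mathcal A$ accepts in~$m$ turns, every equivalent \pda\ has infinitely many strings requiring~$m$ turns, and no recursive function of the size of~$\mathcal A$ bounds~$m$.
\end{theorem}

\begin{proof}
For each halting machine~$T$, apply Lemma~\ref{lem:transfer} to~$K=V_T$, and let~$m$ be the number of configurations in the computation of~$T$.
This gives the first two properties.
The \oca\ can be constructed from any~$T$, halting or not, so a recursive bound on~$m$ would decide whether~$T$ halts.
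\end{proof}

A \pda\ is \emph{$k$-turn} if \emph{all} its accepting computations have at most~$k$ turns, and \emph{finite-turn} if it is $k$-turn for some~$k$.
Both properties are decidable~\cite{GS66}, so the number of turns of a finite-turn \pda\ is recursively bounded in its size.
By Theorem~\ref{th:nonrec}, the size trade-off from \ocas\ accepting in a finite number of turns to finite-turn \pdas\ is therefore not recursive.

\section{Concluding Remarks}
\label{sec:concl}

Lemma~\ref{lem:transfer} reduces the turn complexity of~$L(K)$ to a question about lengths: how short can a string of~$K$ with~$t$ symbols~$\$$ be?
Each application above is a choice of~$K$.

The upper and lower bounds of that lemma differ by a factor~$O(t)$ in the input length.
This factor disappears under two or more logarithms.
It accounts for the term~$O(\lg\lg n)$ in Theorem~\ref{th:lower} and for the gap between~$\sqrt[3]{n}$ and~$\sqrt n$ in Section~\ref{sec:skel}.
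It would be interesting to know for which sets~$K$ it can be removed.

\begin{thebibliography}{Pig26b}

\bibitem[AG89]{AG89}
J.-M. Autebert and J. Gabarr\'o.
Iterated GSMs and co-CFL.
\emph{Acta Informatica}, 26:749--769, 1989.

\bibitem[Ber86]{Ber86}
J. Berstel.
Every iterated morphism yields a co-CFL.
\emph{Information Processing Letters}, 22:7--9, 1986.

\bibitem[BM82]{BM82}
C. Bader and A. Moura.
A generalization of Ogden's lemma.
\emph{Journal of the ACM}, 29:404--407, 1982.

\bibitem[Gre69]{Gre69}
S. A. Greibach.
An infinite hierarchy of context-free languages.
\emph{Journal of the ACM}, 16:91--106, 1969.

\bibitem[GS66]{GS66}
S. Ginsburg and E. H. Spanier.
Finite-turn pushdown automata.
\emph{SIAM Journal on Control}, 4:429--453, 1966.

\bibitem[Har67]{Har67}
J. Hartmanis.
Context-free languages and Turing machine computations.
In \emph{Proceedings of Symposia in Applied Mathematics}, volume~19, pages 42--51. AMS, 1967.

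\bibitem[HU79]{HU79}
J. E. Hopcroft and J. D. Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, 1979.

\bibitem[MF71]{MF71}
A. R. Meyer and M. J. Fischer.
Economy of description by automata, grammars, and formal systems.
In \emph{12th Annual Symposium on Switching and Automata Theory}, pages 188--191. IEEE, 1971.

\bibitem[Min67]{Min67}
M. L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[Pig26a]{Pig26a}
G. Pighizzini.
Turn complexity of context-free languages, pushdown automata and one-counter automata.
arXiv preprint, March 2026. Preliminary version in DLT 2025.

\bibitem[Pig26b]{Pig26b}
G. Pighizzini.
Turn complexity and bounded languages.
AFL 2026. arXiv:2608.24259.

\end{thebibliography}

\end{document}
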